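\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{a4wide,amssymb,enumitem,tikz,hyperref}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{corollaryi}[theoremi]{Corollary}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\tors}{\mathsf{tors}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\Real}{\mathsf{Real}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\newcommand{\WW}{\mathcal W}
\newcommand{\CC}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
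\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\begin{document}
\title[From tors to $g$-fans and polynomial equations]{From the lattice of torsion classes to $g$-fans and systems of polynomial equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem of deciding whether a finite lattice is the lattice of torsion classes of an algebra with a prescribed quiver. We prove that it is universal in the sense of Mn\"ev, already for three vertices: every system of polynomial equations over $\Z$ gives, in polynomial time, a quiver and a lattice which can be realized over an infinite field exactly when the system has a solution in that field. Thus the answer depends on the characteristic, and the problem is NP-hard. We also show that it is decidable over an infinite field if and only if Hilbert's tenth problem is decidable over that field. Along the way, we prove that a finite lattice of torsion classes determines the $g$-fan and the dimension vectors of all bricks, once these are known for the bricks supported on two vertices.
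\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Lambda$ be a finite-dimensional algebra and $\tors\Lambda$ its lattice of torsion classes. A good deal of representation theory can be read off from this lattice. Enomoto \cite{Eno} recovered from it the posets of wide subcategories and of ICE-closed subcategories. When it is finite, it also determines the $\tau$-cluster morphism category \cite{Kai}, and the quiver of $\Lambda$ apart from its loops \cite{Kas}.

These results take the lattice as given, and lead to the inverse problem: which finite lattices occur? Several necessary conditions are known, such as congruence uniformity, polygonality and regularity of the Hasse graph \cite{DIRRT}. Aoki, Higashitani, Iyama, Kase and Mizuno posed the corresponding problem for the \emph{$g$-fan} $\Sigma(\Lambda)$, whose maximal cones correspond to the torsion classes when $\tors\Lambda$ is finite. They solved it for two simple modules, where the answer is purely combinatorial and independent of the field \cite{AHIKM2}. For three simple modules they classified the convex $g$-fans \cite{AHIKM3}.

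In this paper, we consider the inverse problem for algebras with a given quiver. For a field $k$, it reads as follows.
\begin{quote}
$\Real(k)$: Given a finite quiver $Q$ and a finite lattice $L$, is there an admissible ideal $\fa$ of $kQ$ with $\tors(kQ/\fa)\cong L$?
\end{quote}
If so, we say that $(Q,L)$ is \emph{realizable over $k$}. By the result of \cite{Kas} just mentioned, $Q$ adds to $L$ only the number of loops at each vertex. Let $Q_t$ be the quiver $1\to0\leftarrow2$ with $t$ loops at the vertex $0$. Our main result says that $\Real(k)$ is as complicated as solving arbitrary polynomial equations.

\begin{theoremi}[= Theorem \ref{thm:main}]\label{thm:A}
From a finite system of polynomial equations with integer coefficients, one can construct in polynomial time an integer $t$, a finite lattice $L$ and a complete fan $\Sigma$ in $\R^3$ such that the following are equivalent for every infinite field $k$.
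\begin{enumerate}
\item The system has a solution in $k$.
\item $\tors(kQ_t/\fa)\cong L$ for some admissible ideal $\fa$.
\item $\Sigma(kQ_t/\fa)=\Sigma$ for some admissible ideal $\fa$.
\end{enumerate}
\end{theoremi}

Hence no criterion for realizability can be independent of the field. Together with a reduction in the opposite direction, we obtain the following.

\begin{corollaryi}[= Corollary \ref{cor:main}]\label{cor:B}
In the following, $k$ ranges over infinite fields.
\begin{enumerate}
\item For every finite set $\Pi$ of primes, some pair $(Q_t,L)$ is realizable over $k$ exactly when $\operatorname{char}k\in\Pi$, and another one exactly when $\operatorname{char}k\notin\Pi$.
\item For every $f\in\Z[x]$, some pair $(Q_t,L)$ is realizable over $k$ exactly when $f$ has a root in $k$.
\item $\Real(k)$ is NP-hard, even for quivers with three vertices.
\item $\Real(k)$ is decidable if and only if solvability in $k$ of polynomial systems with integer coefficients is decidable. In particular, it is decidable if $k$ is algebraically closed, and $\Real(\mathbb Q)$ is equivalent to Hilbert's tenth problem over $\mathbb Q$.
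\end{enumerate}
\end{corollaryi}

To pass from an abstract lattice to linear algebra, we need to know how much numerical information the lattice contains. The answer holds for any number of simple modules. Recall that an isomorphism between lattices of torsion classes induces a bijection between bricks, which sends simple modules to simple modules.

\begin{theoremi}[= Theorem \ref{thm:fan}, Corollary \ref{cor:noloop}]\label{thm:C}
Let $\varphi\colon\tors\Lambda\to\tors\Lambda'$ be an isomorphism of finite lattices. If $\varphi$ preserves the dimension vectors of the bricks supported on two vertices, then it preserves the dimension vectors of all bricks, and $\Sigma(\Lambda)=\Sigma(\Lambda')$. The assumption is automatic if the quiver of $\Lambda$ has no loops.
\end{theoremi}

Let us explain the idea of Theorem \ref{thm:A}. We use algebras for which the projective modules at $1$ and $2$ are uniserial. Their subfactors of length two give two sequences $x_1,x_2,\dots$ and $y_1,y_2,\dots$ in $\Ext^1_\Lambda(S_0,S_0)$, each term being defined up to a scalar. When these are in general position, the $g$-fan of our algebra is a triangulated grid. One extra brick appears whenever the point $y_n$ lies on the line through $x_{m-1}$ and $x_m$. In this way the lattice records the incidences of an arbitrary configuration of points and lines. The main step is to prove that every algebra with the same quiver and the same lattice contains such a configuration.

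\begin{example}
The Fano plane gives a pair $(Q_t,L)$ which is realizable over an infinite field if and only if the field has characteristic two; see Theorem \ref{thm:config}.
\end{example}

The use of configurations to encode equations goes back to von Staudt, and is the basis of the universality theorems of Mn\"ev \cite{Mn} and Sturmfels \cite{St}. Lemma \ref{lem:staudt} is a version of this classical construction. It uses gain graphs, as is done in \cite{KPY}, and we prove it because we need exact control of all incidences. The new point is that configurations can be encoded by algebras with only finitely many bricks, and decoded from the lattice.

We stress that our results do not settle the inverse problem when the quiver is \emph{not} prescribed. In fact, each lattice in Theorem \ref{thm:A} becomes realizable over every field once loops are allowed at the vertex $1$ (Proposition \ref{prop:loops}). So the equations decide whether the simple module $S_1$ can be kept free of self-extensions. The problem without a prescribed quiver remains open; see Question \ref{q}.

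\subsection*{Organization}
Section \ref{sec:2} recalls the relation between torsion classes, bricks and $g$-fans. In Section \ref{sec:3}, we prove Theorem \ref{thm:C} and reduce $\Real(k)$ to polynomial equations. In Section \ref{sec:4}, we attach a lattice to a set of incidences and construct algebras realizing it. In Section \ref{sec:5}, we recover the incidences from an arbitrary realization on $Q_t$. In Section \ref{sec:6}, we prove Theorem \ref{thm:A} and Corollary \ref{cor:B}.

\subsection*{Conventions and notation}
An \emph{algebra} is of the form $kQ/\fa$, with $k$ a field, $Q$ a finite quiver and $\fa$ admissible. Modules are finite-dimensional left modules. We write $S_i$ and $P_i$ for the simple and the indecomposable projective module at $i$. Arrows $i\to j$ correspond to $\Ext^1(S_i,S_j)$. The dimension vector of $M$ is $[M]$, and $\la\cdots\ra$ denotes linear span. Lattices are given as input by their Hasse quivers.

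\section{Preliminaries}\label{sec:2}

In this section, we state the known results that we use. Let $\Lambda$ be an algebra with $d$ simple modules.

\subsection{Bricks and the $g$-fan}
Sending a brick to the torsion class it generates is a bijection onto the completely join-irreducible elements of $\tors\Lambda$. Each Hasse arrow is labeled by a brick, every brick is a label, and under this bijection the labeling depends only on the lattice \cite{BCZ,DIRRT}; see also \cite[Section 2]{Eno}. So an isomorphism $\varphi\colon\tors\Lambda\to\tors\Lambda'$ induces a bijection $B\mapsto\varphi B$ between bricks which respects labels. Atoms correspond to simple modules, and we use $\varphi$ to identify the vertices of the two quivers. The modules supported on a set of vertices form the join of the corresponding atoms. Therefore $B$ and $\varphi B$ have the same support.

We identify $K_0(\proj\Lambda)\otimes\R$ with $\R^d$ using the basis $[P_i]$. An element $\theta$ is a linear form on dimension vectors, with $[P_i](M)=\dim\Hom(P_i,M)$. A module $M$ is \emph{$\theta$-semistable} if $\theta(M)=0$ and $\theta(M')\geq0$ for all quotients $M'$ of $M$. These modules form a wide subcategory $\WW_\theta$, whose simple objects are called \emph{$\theta$-stable}.

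For a complex $X$ of projective modules in degrees $-1$ and $0$, and a module or another such complex $Y$, put $E(X,Y):=\Hom_{\mathsf D^{\mathrm b}(\Lambda)}(X,Y[1])$. We call $X$ \emph{rigid} if $E(X,X)=0$. Two rigid complexes are \emph{compatible} if their sum is rigid. The classes of the indecomposable summands of a rigid complex span a cone, and these cones form the \emph{$g$-fan} $\Sigma(\Lambda)$. Its maximal cones are called \emph{chambers}, and its cones of codimension one are called \emph{facets}.

\begin{proposition}\label{prop:known}
The following hold.
\begin{enumerate}
\item \cite{AIR,DIJ} A rigid complex is determined by its class, and the two terms of its minimal form have no common summand. Each chamber is spanned by a basis of $\Z^d$. The lattice $\tors\Lambda$ is finite if and only if $\Sigma(\Lambda)$ is finite, and then $\Sigma(\Lambda)$ is complete.
\end{enumerate}
Assume now that $\tors\Lambda$ is finite.
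\begin{enumerate}[resume]
\item \cite{AIR,DIJ} Torsion classes correspond bijectively to chambers, and Hasse arrows correspond to facets.
\item \cite{Jas,Yur,BST,Asa,DIRRT} Let $\rho$ be the cone of a rigid complex $X$, of codimension $c$. For $\theta$ in the relative interior of $\rho$, we have
\[
\WW_\theta=\WW_\rho:=\{M\mid\Hom(X,M)=0=E(X,M)\}.
\]
This is the module category of an algebra with $c$ simple modules, whose $g$-fan is the quotient of the star of $\rho$ by $\la\rho\ra$. The chambers containing $\rho$ form an interval of $\tors\Lambda$, whose labels are the bricks of $\WW_\rho$. The arrows into its least element are labeled by the simple objects of $\WW_\rho$. The intervals obtained in this way are those going from an element to the join of $c$ of its upper covers.
\item \cite{BST,Asa} The label $B$ of a facet $\rho$ is the unique brick in $\WW_\rho$. We have $\End(B)=k$, and $[B]$ is a primitive normal vector of $\rho$, positive on the chamber of the larger torsion class.
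\end{enumerate}
\end{proposition}

In particular, a finite $g$-fan determines the lattice.

\subsection{Polygons}
Suppose that $\tors\Lambda$ is finite. Let $\rho$ be a cone of codimension two, and let $B'$ and $B''$ be the simple objects of $\WW_\rho$. The hyperplanes orthogonal to $[B']$ and $[B'']$ cut the star of $\rho$ into four quadrants. Two of them are single chambers, namely the top and the bottom of the corresponding interval, which we call a \emph{polygon}. The other two quadrants give its two \emph{sides}. Each side is a chain whose end labels are $B'$ and $B''$. Its remaining labels are called \emph{middle labels}. All these notions are preserved by isomorphisms of lattices.

\begin{lemma}\label{lem:polygon}
Suppose that a side of the polygon has $j$ middle labels. Each of them has dimension vector $a[B']+b[B'']$ with $a,b\geq1$ and $a+b\leq2^j$. In particular, if $j=1$, then the middle label has dimension vector $[B']+[B'']$.
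\end{lemma}
\begin{proof}
The side is a subdivision of a quadrant into unimodular cones. Such a subdivision is obtained by repeatedly inserting the sum of two adjacent ray generators. The same is therefore true of the normal vectors.
\end{proof}

\section{Computing the $g$-fan from the lattice}\label{sec:3}

In this section, we prove Theorem \ref{thm:C} and derive an upper bound for the complexity of $\Real(k)$. We assume that $\tors\Lambda$ is finite.

\subsection{Dimension vectors of bricks}

\begin{lemma}\label{lem:boundary}
Let $B$ be a non-simple brick. There is a cone $\rho$ of codimension two such that $B\in\WW_\rho$ and both simple objects of $\WW_\rho$ have smaller dimension than $B$. If $B$ is supported on at least three vertices, then there are two such cones with different linear spans.
\end{lemma}
\begin{proof}
Let $c$ be the number of vertices in the support of $B$. We have $c\geq2$, since otherwise the top and the socle of $B$ would have a common summand. The set $\Theta=\{\theta\mid B\in\WW_\theta\}$ is a convex polyhedral cone and a union of cones of $\Sigma(\Lambda)$. It contains a facet labeled by $B$, so its dimension is $d-1$.

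The subspace $\Theta\cap-\Theta$ consists of the forms vanishing on all composition factors of $B$, and has dimension $d-c$. Modulo this subspace, $\Theta$ is a pointed cone of dimension $c-1$. Hence $\Theta$ has a face of dimension $d-2$, and it has two such faces with different spans if $c\geq3$.

Each such face contains a cone $\rho$ of codimension two. Stability of $B$ is an open condition in the hyperplane $[B]^\perp$, so $B$ is not simple in $\WW_\rho$. Since $[B]$ is primitive, both simple objects of $\WW_\rho$ occur as composition factors of $B$.
\end{proof}

\begin{theorem}\label{thm:fan}
Let $\varphi\colon\tors\Lambda\to\tors\Lambda'$ be an isomorphism such that $[\varphi B]=[B]$ for all bricks $B$ supported on two vertices. Then $[\varphi B]=[B]$ for all bricks $B$, and $\Sigma(\Lambda)=\Sigma(\Lambda')$.
\end{theorem}
\begin{proof}
We use induction on $\dim B$, and may assume that $B$ is supported on at least three vertices. Let $\rho$ be as in Lemma \ref{lem:boundary}, and let $B',B''$ be the simple objects of $\WW_\rho$. Applying $\varphi$ to the polygon of $\rho$, we see that $\varphi B$ is filtered by $\varphi B'$ and $\varphi B''$. By induction,
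\[
[\varphi B]\in\la[B'],[B'']\ra=\rho^\perp .
\]
The lemma provides two different such planes, and they meet in the line spanned by $[B]$. Both $[B]$ and $[\varphi B]$ are primitive and non-negative, so they are equal.

Finally, a chamber is cut out by the dimension vectors of the labels of its facets, with signs given by the Hasse quiver. Hence the two fans coincide.
\end{proof}

\begin{corollary}\label{cor:noloop}
If the quiver of $\Lambda$ has no loops, then every isomorphism $\tors\Lambda\to\tors\Lambda'$ preserves the dimension vectors of bricks, and $\Sigma(\Lambda)=\Sigma(\Lambda')$.
\end{corollary}
\begin{proof}
The quiver has no multiple arrows, as $\tors\Lambda$ is finite. So the modules supported on two vertices $i,j$ are the modules over a Nakayama algebra. Its non-simple bricks have dimension vector $[S_i]+[S_j]$. Thus each side of the polygon with end labels $S_i,S_j$ at the bottom of the lattice has at most one middle label. Now apply Lemma \ref{lem:polygon} to $\Lambda'$, and then Theorem \ref{thm:fan}.
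\end{proof}

\subsection{Reduction to polynomial equations}

\begin{proposition}\label{prop:upper}
From a finite quiver $Q$ and a finite lattice $L$, one can compute finitely many systems of polynomial equations over $\Z$ such that $(Q,L)$ is realizable over a field $k$ if and only if one of them has a solution in $k$.
\end{proposition}
\begin{proof}
Put $h=|L|$ and $N=2^{h^2}$, and suppose that $\tors(kQ/\fa)\cong L$. By Lemmas \ref{lem:boundary} and \ref{lem:polygon}, every non-simple brick has dimension at most $2^h$ times that of a smaller brick. There are fewer than $h$ bricks, so all of them have dimension at most $N$.

Let $J$ be the arrow ideal. Then $J^{N+1}$ annihilates all bricks, so replacing $\fa$ by $\fa+J^{N+1}$ does not change the lattice \cite{DIRRT}. Moreover, the $g$-fan belongs to a computable finite list: it is a complete unimodular fan, its facets have non-negative normal vectors with entries at most $N$, and its chambers, ordered as in Proposition \ref{prop:known}(4), form a lattice isomorphic to $L$.

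For each fan $\Sigma$ in this list, consider the statement that the following data exist.
\begin{itemize}
\item An admissible ideal $\fa\supseteq J^{N+1}$.
\item For each primitive ray generator $v$, a complex $X_v$ over $kQ/\fa$ of class $v$ whose terms have no common summand, such that $E(X_v,X_w)=0$ whenever $v$ and $w$ lie in a common cone.
\item For each facet $\rho$, a module $M_\rho$ whose dimension vector is the primitive normal vector of $\rho$, such that $\Hom(X_v,M_\rho)=0=E(X_v,M_\rho)$ for $v\in\rho$.
\end{itemize}
If $\Sigma(kQ/\fa)=\Sigma$, these data exist by Proposition \ref{prop:known}. Conversely, suppose that they exist. Then each chamber of $\Sigma$ lies in a chamber of $\Sigma(kQ/\fa)$. Also $M_\rho$ is semistable at every point of $\rho$, so $\rho$ does not meet the interior of a chamber of $\Sigma(kQ/\fa)$. Hence the two fans are equal.

The data consist of matrices of bounded size, subject to polynomial equations and rank conditions. So their existence is an existential sentence in the language of rings. Over a field, such a sentence is a finite disjunction of systems of equations.
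\end{proof}

\section{The lattice of a set of incidences}\label{sec:4}

In this section and the next, we fix integers $r,s\geq3$ and a set
\[
I\subseteq\{2,\dots,r-1\}\times\{2,\dots,s-1\}.
\]

\subsection{Construction}
Let $p_0,p_1,p_2$ be the standard basis of $\Z^3$, and put $z(a,b):=-p_0+ap_1+bp_2$.

\begin{definition}
Let $\Sigma(\varnothing)$ be the complete fan whose chambers are spanned by the following triples, where $1\leq m\leq r$ and $1\leq n\leq s$:
\begin{gather*}
\{z(m-1,n-1),\,z(m,n-1),\,z(m-1,n)\},\qquad\{z(m,n-1),\,z(m-1,n),\,z(m,n)\},\\
\{z(r,n-1),\,z(r,n),\,p_1\},\qquad\{z(0,n-1),\,z(0,n),\,-p_1\},\\
\{z(m-1,s),\,z(m,s),\,p_2\},\qquad\{z(m-1,0),\,z(m,0),\,-p_2\},\\
\{z(r,s),p_1,p_2\},\quad\{z(0,s),-p_1,p_2\},\quad\{z(r,0),p_1,-p_2\},\quad\{z(0,0),-p_1,-p_2\},\quad\{p_0,\pm p_1,\pm p_2\}.
\end{gather*}
The fan $\Sigma(I)$ is obtained by stellar subdivision at $z(m-1,n)+z(m,n)$ for every $(m,n)\in I$.

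Each facet of $\Sigma(I)$ has a non-negative normal vector. Draw an arrow from the chamber on its positive side to the chamber on its negative side, and let $L(I)$ be the set of chambers with the order generated by these arrows.
\end{definition}

For $(m,n)\in I$, the subdivision adds two facets, which together form the segment from $z(m,n-1)$ to $z(m-1,n+1)$; see Figure \ref{fig}. The number of chambers is $2(r+1)(s+1)+6+2|I|$. Proposition \ref{prop:loops} will show that $L(I)$ is a lattice.

\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=.8]
\foreach \m in {0,...,4} \draw (\m,-.5)--(\m,3.5);
\foreach \n in {0,...,3} \draw (-.5,\n)--(4.5,\n);
\foreach \m in {1,...,4} \foreach \n in {1,...,3} \draw (\m,\n-1)--(\m-1,\n);
\draw[very thick] (3,1)--(2,3);
\fill (2.5,2) circle (2.5pt);
\foreach \m in {0,...,4} \node at (\m,-.85) {$\m$};
\foreach \n in {0,...,3} \node at (-.85,\n) {$\n$};
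\end{tikzpicture}
\caption{The plane of the points $z(a,b)$ in $\Sigma(I)$, for $r=4$, $s=3$ and $I=\{(3,2)\}$}
\label{fig}
\end{figure}

\subsection{A criterion for the $g$-fan}
Let $\Delta$ and $\Gamma$ be local algebras with residue field $k$, with $\Delta$ commutative. Suppose that $\Gamma$ acts $\Delta$-linearly on $U=\Delta^r$ and $k$-linearly on $U'=k^s$. Let $u_1,\dots,u_r$ and $w_1,\dots,w_s$ be the standard bases. For $\gamma\in\Gamma$, write
\[
\gamma u_i=\sum_j u_j\gamma_{ji},\qquad \gamma w_i=\sum_j w_j\gamma'_{ji}.
\]
Assume that the matrices $(\gamma_{ji})$ and $(\gamma'_{ji})$ are lower triangular, and consider
\begin{equation}\label{eq:alg}
\Lambda=\begin{pmatrix}\Gamma&U&U'\\0&\Delta&0\\0&0&k\end{pmatrix},
\end{equation}
with vertices $0,1,2$. Thus $\Hom(P_0,P_1)=U$ and $\Hom(P_0,P_2)=U'$, and there are no other non-zero maps between different $P_i$. For $0\leq m\leq r$ and $0\leq n\leq s$, define a complex of class $z(m,n)$ by
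\[
Z_{m,n}:=\Big(P_0\xrightarrow{\ (u_1,\dots,u_m,\,w_1,\dots,w_n)\ }P_1^m\oplus P_2^n\Big).
\]

\begin{lemma}\label{lem:window}
The space $E(Z_{m,n},Z_{m',n'})$ is the cokernel of the linear map on $\Gamma$ given by the matrix entries
\begin{equation}\label{eq:window}
\gamma_{ji}\in\Delta\quad(i\leq m',\ j>m),\qquad\gamma'_{ji}\in k\quad(i\leq n',\ j>n).
\end{equation}
\end{lemma}
\begin{proof}
The space is $\Hom(P_0,P_1^{m'}\oplus P_2^{n'})=U^{m'}\oplus U'^{\,n'}$ modulo homotopies. The maps factoring through the differential of $Z_{m,n}$ are those whose components lie in the $\Delta$-span of $u_1,\dots,u_m$ and in the span of $w_1,\dots,w_n$ respectively. The maps factoring through the differential of $Z_{m',n'}$ are the tuples $(\gamma u_1,\dots,\gamma u_{m'},\gamma w_1,\dots,\gamma w_{n'})$ with $\gamma\in\Gamma$.
\end{proof}

Call $(m,n)$ and $(m',n')$ \emph{neighbors} if their difference is $0$, $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,-1)$. For neighbors, the list \eqref{eq:window} contains no entry above the diagonal and at most one diagonal entry. Its subdiagonal entries are
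\begin{equation}\label{eq:sub}
\gamma_{i+1,i}\quad(m\leq i\leq m'),\qquad\gamma'_{j+1,j}\quad(n\leq j\leq n'),
\end{equation}
where we omit those whose indices are out of range.

\begin{lemma}\label{lem:criterion}
Suppose that $E(Z_{m,n},Z_{m',n'})=0$ for all neighbors, except that $E(Z_{m-1,n},Z_{m,n})$ is one-dimensional for $(m,n)\in I$. Then $\Sigma(\Lambda)=\Sigma(I)$ and $\tors\Lambda\cong L(I)$.
\end{lemma}
\begin{proof}
Each $Z_{m,n}$ is indecomposable. Indeed, $P_0$ is indecomposable, and no $P_1$ or $P_2$ splits off because the components of the differential belong to bases.

The complex $Z_{r,n}$ is compatible with $P_1$, since $u_1,\dots,u_r$ span $U$ over $\Delta$. The complex $Z_{0,n}$ is compatible with $P_1[1]$, since $\Hom(P_1,P_2)=0$. The same holds for $Z_{m,s}$ and $P_2$, and for $Z_{m,0}$ and $P_2[1]$. Moreover, $P_0$, one of $P_1,P_1[1]$, and one of $P_2,P_2[1]$ are pairwise compatible. So every chamber of $\Sigma(\varnothing)$ which is not subdivided is a chamber of $\Sigma(\Lambda)$.

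Let $(m,n)\in I$, put $X=Z_{m-1,n}$ and $X'=Z_{m,n}$, and take a non-split triangle $X'\to Y\to X\to X'[1]$. Since $E(X,X')$ is spanned by the class of this triangle, the long exact sequences give $E(Y,X')=0=E(X,Y)$. We also have $E(X',Y)=0=E(Y,X)$, as $X$ and $X'$ are rigid and $E(X',X)=0$. Hence $Y$ is rigid and compatible with $X$ and $X'$. It is also compatible with $Z=Z_{m,n-1}$ and $Z'=Z_{m-1,n+1}$, because both $X$ and $X'$ are.

Now $X$ is not compatible with $X'$. Nor is $Z$ compatible with $Z'$, since the list \eqref{eq:window} for $E(Z,Z')$ contains the zero entry $\gamma'_{n,n+1}$. So neither $X$ nor $Z$ is a summand of $Y$. The rigid complex $X\oplus Z\oplus Y$ has at most three non-isomorphic indecomposable summands, and the class of $Y$ is primitive. Therefore $Y$ is indecomposable, and the four chambers of $\Sigma(I)$ around its class are chambers of $\Sigma(\Lambda)$.

Since $\Sigma(I)$ is complete, it equals $\Sigma(\Lambda)$. The last assertion follows from Proposition \ref{prop:known}.
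\end{proof}

\subsection{Two realizations}
The first realization comes from a configuration of vectors.

\begin{proposition}\label{prop:linear}
Let $x_1,\dots,x_{r-1},y_1,\dots,y_{s-1}$ be vectors in a $k$-vector space $V$ such that, for all indices in range,
\begin{enumerate}[label={\upshape(\alph*)}]
\item $x_m,y_{n-1},y_n$ are linearly independent,
\item $x_{m-1},x_m$ are linearly independent, and $y_n\in\la x_{m-1},x_m\ra$ if and only if $(m,n)\in I$.
\end{enumerate}
Then there is an algebra with quiver $Q_{r^2+s^2}$ and $g$-fan $\Sigma(I)$.
\end{proposition}
\begin{proof}
Take $\Delta=k$. Let $\Gamma$ consist of the pairs of lower triangular matrices whose diagonal entries are all equal and which satisfy
\[
\gamma_{i+1,i}=v(x_i),\qquad\gamma'_{j+1,j}=v(y_j)\qquad\text{for some }v\in V^*\text{ and all }i,j.
\]
The product of two strictly lower triangular matrices has zero subdiagonal, so $\Gamma$ is a local algebra.

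Consider two neighbors. The entries below the subdiagonal are unconstrained, and at most one diagonal entry occurs in \eqref{eq:window}. So by Lemma \ref{lem:window}, $E(Z_{m,n},Z_{m',n'})$ is dual to the space of linear relations among the vectors $x_i,y_j$ indexed as in \eqref{eq:sub}. These vectors form a subfamily of $(x_m,y_n,y_{n+1})$ or of $(x_m,x_{m+1})$, unless $(m',n')=(m+1,n)$. In that case they form the family $(x_m,x_{m+1},y_n)$, with terms out of range omitted. By (a) and (b), there is a relation only in the last case and only if $(m+1,n)\in I$, and it is then unique up to a scalar. Thus Lemma \ref{lem:criterion} applies.

All $x_i$ and $y_j$ are non-zero, so $U$ and $U'$ are uniserial. Hence the quiver of $\Lambda$ is $Q_t$ for some $t\leq r^2+s^2$. To obtain $t=r^2+s^2$, adjoin to $\Gamma$ further generators which act by zero on $U$ and $U'$ and whose products with radical elements vanish. This does not affect Lemma \ref{lem:window}.
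\end{proof}

The second realization needs no vectors, but has loops at the vertex $1$.

\begin{proposition}\label{prop:loops}
For every $I$ and every field $k$, there is an algebra $\Lambda_I$ of the form \eqref{eq:alg} with $\Sigma(\Lambda_I)=\Sigma(I)$. In particular, $L(I)\cong\tors\Lambda_I$ is a lattice.
\end{proposition}
\begin{proof}
Let $\Delta=k\oplus W$ with $W^2=0$, where $W$ has a basis $(\varepsilon_{m,n})_{(m,n)\in I}$. Let $\Gamma$ consist of the pairs of lower triangular matrices, over $\Delta$ and over $k$, which satisfy the following two conditions.
\begin{itemize}
\item All diagonal entries have the same image in $\Delta/W=k$.
\item For $(m,n)\in I$, the coefficient of $\varepsilon_{m,n}$ in $\gamma_{mm}$ equals $\gamma'_{n+1,n}$.
\end{itemize}
Both sides of the second condition vanish on a product of two nilpotent pairs. So $\Gamma$ is a local algebra.

Consider a linear combination of these conditions which involves only the entries \eqref{eq:window} of two neighbors. The first condition cannot contribute, as at most one diagonal entry occurs. The condition for $(m,n)\in I$ contributes only if both $\gamma_{mm}$ and $\gamma'_{n+1,n}$ occur. This happens exactly for $E(Z_{m-1,n},Z_{m,n})$, and then no other condition contributes. Thus Lemma \ref{lem:criterion} applies.
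\end{proof}

\section{Recovering the incidences from the lattice}\label{sec:5}

In this section, $k$ is an infinite field, $\Lambda=kQ_t/\fa$ for some $t$, and
\[
\varphi\colon\tors\Lambda_I=L(I)\longrightarrow\tors\Lambda
\]
is a lattice isomorphism. We write dimension vectors in the order $0,1,2$ of the vertices.

In both lattices, $\{S_1,S_2\}$ is the only pair of simple modules whose polygon at the bottom has no middle label. So $\varphi S_0=S_0$. After exchanging the vertices $1$ and $2$ if necessary, we have $\varphi S_i=S_i$ for all $i$.

\subsection{The $g$-fan and the projective modules}

\begin{lemma}\label{lem:pin}
We have $\Sigma(\Lambda)=\Sigma(I)$. Moreover, $\rad P_1$ and $\rad P_2$ are uniserial of lengths $r$ and $s$.
\end{lemma}
\begin{proof}
We first work over $\Lambda_I$. For $0\leq m\leq r$, let $B_m$ be the quotient of $P_1$ by $UW$ and the $u_j$ with $j>m$. It is uniserial with top $S_1$ and dimension vector $(m,1,0)$, and it is $z(m,b)$-stable for all $b$. Define $C_n$ in the same way from $P_2$, for $0\leq n\leq s$. Inspecting the facets of $\Sigma(I)$, we see that the bricks supported on two vertices are precisely the $B_m$ and $C_n$ with $m,n\geq1$.

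Let $D_{m,n}$ be the label of the facet spanned by $z(m,n-1)$ and $z(m-1,n)$. It is a middle label of the polygons at these two rays, whose end labels are $B_m,C_{n-1}$ and $B_{m-1},C_n$ respectively. It is the only middle label on its side of the first polygon unless $(m,n)\in I$, and on its side of the second unless $(m,n-1)\in I$. Neither exception occurs if $m=1$ or $n=1$. In these cases Lemma \ref{lem:polygon}, applied to $\Lambda$, gives
\[
[\varphi B_m]+[\varphi C_{n-1}]=[\varphi D_{m,n}]=[\varphi B_{m-1}]+[\varphi C_n].
\]
Hence all differences $[\varphi B_m]-[\varphi B_{m-1}]$ and $[\varphi C_n]-[\varphi C_{n-1}]$ are equal. Their common value is supported in $\{0,1\}\cap\{0,2\}$, so it is $(\beta,0,0)$ for an integer $\beta$. Thus $[\varphi B_m]=(m\beta,1,0)$ and $[\varphi C_n]=(n\beta,0,1)$.

The arrow $1\to0$ gives a brick over $\Lambda$ of dimension vector $(1,1,0)$, which must be one of the $\varphi B_m$. So $\beta=1$, and Theorem \ref{thm:fan} gives $\Sigma(\Lambda)=\Sigma(I)$.

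Over $\Lambda$ we have $\End(P_1)=k$. Therefore the modules $P_1/N$ with $N\subseteq\rad P_1$ are pairwise non-isomorphic bricks, and they are among the $\varphi B_m$. So $\rad P_1$ has at most one submodule of each length, which means that it is uniserial, and its length is at most $r$. The brick $\varphi B_r$ has $S_0$ in its socle, hence not in its top. It is thus a quotient of $P_1$, and the length is exactly $r$. The same argument applies to $P_2$.
\end{proof}

From now on, $B_m$ and $C_n$ denote the quotients of the $\Lambda$-modules $P_1$ and $P_2$ of lengths $m+1$ and $n+1$. The algebra $\Lambda$ has the form \eqref{eq:alg} with $\Delta=k$, $U=\rad P_1$ and $U'=\rad P_2$, for any bases satisfying
\[
u_i\in\rad^{i-1}U\setminus\rad^iU,\qquad w_j\in\rad^{j-1}U'\setminus\rad^jU'.
\]

We choose these bases so that all $Z_{m,n}$ are rigid. This is possible for the following reason. Rigid complexes of class $z(m,n)$ exist by Lemma \ref{lem:pin}, rigidity is an open condition, and $k$ is infinite. So for general tuples in $U^r$ and $U'^{\,s}$, all pairs of initial segments define rigid complexes. The flags spanned by general tuples are opposite to the radical filtrations, so they are also spanned by bases as above. The isomorphism class of $Z_{m,n}$ depends only on the spans.

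Define non-zero linear forms on $\rad\Gamma$, and subspaces of $(\rad\Gamma)^*$, by
\[
x_i(\gamma):=\gamma_{i+1,i},\qquad y_j(\gamma):=\gamma'_{j+1,j},\qquad\ell_m:=\la x_{m-1},x_m\ra\quad(2\leq m\leq r-1).
\]
The uniserial subfactor of $U$ with basis $u_i,u_{i+1}$ determines $x_i$ up to a scalar, and isomorphic subfactors give proportional forms. The same holds for $y_j$. We write $\sim$ for proportionality.

\subsection{Non-incidences and incidences}

\begin{lemma}\label{lem:non}
Each $\ell_m$ is two-dimensional. If $(m,n)\notin I$, then $y_n\notin\ell_m$.
\end{lemma}
\begin{proof}
If $(m,n)\notin I$ with $0\leq n\leq s$, then $z(m-1,n)$ and $z(m,n)$ span a cone of $\Sigma(\Lambda)$. Rigid complexes are determined by their classes, so $E(Z_{m-1,n},Z_{m,n})=0$. By Lemma \ref{lem:window}, the entries \eqref{eq:window} are linearly independent on $\Gamma$. The subdiagonal entries vanish on scalars, so they are independent on $\rad\Gamma$. They are $x_{m-1},x_m$ for $n=0$, and $x_{m-1},x_m,y_n$ for $1\leq n\leq s-1$.
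\end{proof}

The next lemma is the key step. It extracts a linear relation from the extra brick belonging to $(m,n)\in I$.

\begin{lemma}\label{lem:key}
Let $(m,n)\in I$. Then $y_n\in\ell_m$, or else $m\geq3$ and $\ell_{m-1}=\ell_{m'}$ for some $m'$ with $m<m'\leq r-1$.
\end{lemma}
\begin{proof}
Put $\theta=z(m,n-1)$ and $\theta'=z(m-1,n+1)$. The segment from $\theta$ to $\theta'$ consists of two facets. They are opposite facets of a polygon without middle labels, so they have the same label $M$. This brick is both $\theta$-semistable and $\theta'$-semistable, and $[M]=(2m+n-1,2,1)$.

\underline{(Step 1): Two submodules of $M$.}
The two simple objects of $\WW_\theta$ are $B_m$ and $C_{n-1}$, and $[M]=2[B_m]+[C_{n-1}]$. Since $\theta'(B_m)<0$, the module $B_m$ is not a quotient of $M$. So there are exact sequences
\[
0\to N\to M\to C_{n-1}\to0,\qquad 0\to B_m\to N\to B_m\to0 .
\]
The two simple objects of $\WW_{\theta'}$ are $B_{m-1}$ and $C_{n+1}$. Since $\theta(B_{m-1})>0$, the module $B_{m-1}$ is not a submodule of $M$. So $C_{n+1}$ is.

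The composite $C_{n+1}\to M\to C_{n-1}$ is non-zero at the vertex $2$, hence surjective. Its kernel $Y$ is the submodule of length two of $C_{n+1}$. Thus $Y$ is a uniserial submodule of $N$, and its linear form is $y_n$.

\underline{(Step 2): The position of $Y$ in $N$.}
Let $B\subseteq N$ be the submodule isomorphic to $B_m$. Let $\bar u_1,\dots,\bar u_m$ be the basis of $\rad B=U/\rad^mU$ induced by the $u_i$. Lifting $P_1\to B_m$ to $N$, we obtain a homomorphism $f\colon\rad^mU\to\rad B$ such that $N$ is the quotient of $P_1\oplus B$ in which $u\in\rad^mU$ is identified with $f(u)$.

If $Y\subseteq B$ or $Y\cap B=0$, then $Y$ is isomorphic to the submodule of length two of $B_m$. Then $y_n\sim x_{m-1}$, and we are done. Otherwise $Y\cap B=k\bar u_m$, and $Y$ maps onto the socle of $N/B$. So $Y$ is generated by an element $u_m+b$ with $b\in\rad B$. Hence there is $c\in k^\times$ such that
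\begin{equation}\label{eq:key}
f(\gamma u_m)+\gamma b=c\,y_n(\gamma)\,\bar u_m\qquad\text{for all }\gamma\in\rad\Gamma .
\end{equation}
Let $l$ be the length of the image of $f$.

\underline{(Step 3): The case $l\leq1$.}
Here $f$ vanishes on $\rad^{m+1}U$, and $f(\gamma u_m)=x_m(\gamma)f(u_{m+1})\in k\bar u_m$. By \eqref{eq:key}, we have $(\rad\Gamma)b\subseteq k\bar u_m$. Since $\rad B$ is uniserial, $b\in\la\bar u_{m-1},\bar u_m\ra$. Thus $\gamma b=c'x_{m-1}(\gamma)\bar u_m$ for a scalar $c'$, and \eqref{eq:key} gives $y_n\in\ell_m$.

\underline{(Step 4): The case $l\geq2$.}
Here $m+l\leq r$, and $f$ induces an isomorphism
\[
\rad^mU/\rad^{m+l}U\cong\rad^{m-l}U/\rad^mU .
\]
Comparing subfactors of length two gives $x_{i+l}\sim x_i$ for $m-l+1\leq i\leq m-1$.

Moreover, $f(\gamma u_m)$ lies in $\la\bar u_{m-l+1},\dots,\bar u_m\ra$, and its coefficient at $\bar u_{m-l+1}$ is $c''x_m(\gamma)$ for some $c''\neq0$. As $m-l+1<m$, this term must cancel against $\gamma b$ in \eqref{eq:key}. Let $\bar u_i$ be the first basis vector occurring in $b$. Then $(\rad\Gamma)b=\la\bar u_{i+1},\dots,\bar u_m\ra$, and the coefficient of $\gamma b$ at $\bar u_{i+1}$ is a fixed non-zero multiple of $x_i(\gamma)$. So \eqref{eq:key} forces $i=m-l\geq1$ and $x_m\sim x_{m-l}$.

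We conclude that $m\geq3$ and that $x_{i+l}\sim x_i$ for $m-l\leq i\leq m-1$. Taking $i=m-2$ and $i=m-1$ gives $\ell_{m-1}=\ell_{m+l-1}$, where $m<m+l-1\leq r-1$.
\end{proof}

We exclude the second alternative by a condition on $I$. Say that $I$ \emph{has private points} if for every $m\in\{2,\dots,r-1\}$ there is an $n$ such that $(m,n)\in I$ and $(m',n)\notin I$ for all $m'\neq m$.

\begin{theorem}\label{thm:converse}
Suppose that $I$ has private points. Then $y_n\in\ell_m$ if and only if $(m,n)\in I$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:non}, it remains to show that $y_n\in\ell_m$ for $(m,n)\in I$. Take a counterexample with $m$ minimal. By Lemma \ref{lem:key}, we have $m\geq3$ and $\ell_{m-1}=\ell_{m'}$ for some $m'>m$. Choose $n'$ with $(m-1,n')\in I$ and $(m',n')\notin I$. By minimality, $y_{n'}\in\ell_{m-1}=\ell_{m'}$. This contradicts Lemma \ref{lem:non}.
\end{proof}

\section{Configurations and polynomial equations}\label{sec:6}

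In this section, we combine the previous two sections and prove the main theorem.

\subsection{From configurations to lattices}
A \emph{configuration} $\CC$ consists of non-empty finite sets of points and of lines, with an incidence relation such that different lines have different sets of points. A \emph{realization of $\CC$ over $k$} assigns to each point a one-dimensional subspace, and to each line a two-dimensional subspace, of some $k$-vector space. We require that a point be contained in a line if and only if they are incident.

\begin{theorem}\label{thm:config}
From a configuration $\CC$, one can construct in polynomial time $r$, $s$ and $I$ such that the following are equivalent for every infinite field $k$, where $t=r^2+s^2$.
\begin{enumerate}
\item $\CC$ has a realization over $k$.
\item Some $k$-algebra with quiver $Q_t$ has $g$-fan $\Sigma(I)$.
\item Some $k$-algebra with quiver $Q_t$ has lattice of torsion classes isomorphic to $L(I)$.
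\end{enumerate}
\end{theorem}
\begin{proof}
Let $\CC$ have $g$ lines, and put $r=3g+1$. For each $m\in\{2,\dots,r-1\}$, add a new point $\pi_m$. Number the old and new points as $1,\dots,h$, and put $s=2h+2$. Let $I$ consist of the following pairs:
\begin{itemize}
\item $(3j-1,2i)$, where $i$ is an old point incident with the $j$-th line;
\item $(m,2i)$, where $i$ is the number of $\pi_m$.
\end{itemize}
Then $I$ has private points.

(1) $\Rightarrow$ (2): Take a realization of $\CC$. Its lines are pairwise different subspaces. Let $x_{3j-2},x_{3j-1}$ be two general vectors of the $j$-th line. Enlarge the vector space by new basis vectors, one for each $x_{3j}$ and one for each $y_n$ with $n$ odd.

The planes $\ell_m=\la x_{m-1},x_m\ra$ are pairwise different, and $\ell_{3j-1}$ is the $j$-th line. Each of the other planes meets the original space in the span of a single $x_i$, so it contains no old point. For an old point $i$, let $y_{2i}$ span that point. If $i$ is the number of $\pi_m$, let $y_{2i}$ be a general vector of $\ell_m$; it lies in no other $\ell_{m'}$.

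No $y_{2i}$ is proportional to any $x_m$, and one of any two consecutive $y_n$ is a new basis vector. So conditions (a) and (b) of Proposition \ref{prop:linear} hold.

(2) $\Rightarrow$ (3): This is Proposition \ref{prop:known}.

(3) $\Rightarrow$ (1): By Lemma \ref{lem:non} and Theorem \ref{thm:converse}, the subspaces $\la y_{2i}\ra$ for the old points $i$, together with the planes $\ell_{3j-1}$, realize $\CC$.
\end{proof}

\subsection{From equations to configurations}

\begin{lemma}\label{lem:staudt}
From a finite system of polynomial equations over $\Z$, one can construct in polynomial time a configuration which has a realization over an infinite field $k$ if and only if the system has a solution in $k$.
\end{lemma}
\begin{proof}
\underline{(Step 1): A normal form.}
Introducing new variables, we may assume that each equation has the form $x+y=z$, $xy=z$ or $x=1$. Write every variable as a difference of two variables ranging over $k^\times$. After moving terms, each equation becomes an equality between two sums of a bounded number of monomials.

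Add a further variable with values in $k^\times$ to both sides, as the first summand. Then name the monomials and the partial sums by new variables. Since $k$ is infinite, the added variable can be chosen so that no partial sum vanishes. The constant $1$ is named by a variable $a$ with $aa=a$.

Finally, $a+b=c$ is equivalent to $a'+b'=1$, $a'c=a$, $b'c=b$. So we may assume that all variables range over $k^\times$, and that every equation has one of the forms
\[
a=b,\qquad ab=c,\qquad a+b=1 .
\]
Using equations of the first form, we may also assume that the variables in each equation are distinct, and that no equation is repeated.

\underline{(Step 2): The configuration.}
We build a simple graph with some \emph{marked} triangles. Take a disjoint union of the following pieces.
\begin{itemize}
\item For each variable, an oriented triangle.
\item For each equation $ab=c$, a complete graph on vertices $1,2,3,4$, with $234$ marked. The triangles $123$, $134$, $124$ stand for $a$, $b$, $c$.
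\item For each equation $a+b=1$, a graph on vertices $1,2,3,4$ with all edges except $34$. The triangles $123$, $124$ stand for $a$, $b$.
\end{itemize}
Join the triangle of each variable to every triangle standing for it by a cylinder, consisting of six new edges and six marked triangles and respecting the orientations. For each equation $a=b$, join the triangles of $a$ and $b$ in the same way.

The configuration has a point $e_i$ for each vertex and a point $e_{ij}$ for each edge. It has a line $\lambda_{ij}=\{e_i,e_j,e_{ij}\}$ for each edge, and a line $\{e_{ij},e_{jl},e_{il}\}$ for each marked triangle. For each equation $a+b=1$, it has two more points $q,q'$ and five more lines
\begin{equation}\label{eq:five}
\{e_{12},e_{13},q\},\quad\{e_1,e_{23},q\},\quad\{e_{14},q,q'\},\quad\{e_4,e_{23},q'\},\quad\{e_3,e_{24},q'\}.
\end{equation}

\underline{(Step 3): A realization gives a solution.}
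Any two points are separated by a line, so they are different subspaces. Choose vectors spanning the points $e_i$, and denote them by the same letters. Then $e_{ij}=\la e_i-t_{ij}e_j\ra$ with $t_{ij}\in k^\times$ and $t_{ji}=t_{ij}^{-1}$. The \emph{value} $v(ijl)=t_{ij}t_{jl}t_{li}$ of an oriented triangle does not depend on the chosen vectors.

The three vertices of a triangle are linearly independent, since $e_l\notin\lambda_{ij}$. Its three edge points are therefore collinear if and only if its value is $1$. So marked triangles have value $1$. It follows that the two ends of a cylinder have equal values, and that $v(123)v(134)=v(124)$ in each piece of the second kind.

In a piece of the third kind, scale the vectors so that $t_{12}=t_{13}=t_{14}=1$. The first line of \eqref{eq:five} shows that $q$ is spanned by
\[
\alpha(e_1-e_2)+\beta(e_1-e_3)=(\alpha+\beta)e_1-\alpha e_2-\beta e_3 .
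\]
Here $\alpha,\beta,\alpha+\beta\neq0$, since $q$ lies on none of $\lambda_{12},\lambda_{13},\lambda_{23}$. Each of $e_{23}$, $q'$, $e_{24}$ is the intersection of two different lines. We find in turn
\begin{equation}\label{eq:points}
e_{23}=\la\alpha e_2+\beta e_3\ra,\qquad q'=\la\alpha e_2+\beta e_3-(\alpha+\beta)e_4\ra,\qquad e_{24}=\la\alpha e_2-(\alpha+\beta)e_4\ra,
\end{equation}
since each displayed vector is non-zero and lies on both lines in question. Hence $v(123)=-\beta/\alpha$ and $v(124)=(\alpha+\beta)/\alpha$, and these have sum $1$. So the values of the triangles of the variables solve the system.

\underline{(Step 4): A solution gives a realization.}
Take linearly independent vectors $e_i$. In each piece, choose the $t_{ij}$ so that the triangles have the values of the solution and the marked triangle, if any, has value $1$. For a piece of the third kind, take $t_{1j}=1$, $\alpha=1$ and $\beta=-a$, and define $q$ and the points \eqref{eq:points} by the formulas of Step 3. The $t_{ij}$ extend over each cylinder with all marked triangles of value $1$, because its two ends have equal values. Then all required incidences hold.

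It remains to exclude other incidences. For the lines of edges and of marked triangles, this follows by comparing supports with respect to the basis $(e_i)$. The five lines \eqref{eq:five} lie in $\la e_1,\dots,e_4\ra$. In the coordinates $\xi_1,\dots,\xi_4$, they are given respectively by
\begin{gather*}
\xi_4=0=\xi_1+\xi_2+\xi_3,\qquad\xi_4=0=\beta\xi_2-\alpha\xi_3,\qquad\xi_1+\xi_2+\xi_3+\xi_4=0=\beta\xi_2-\alpha\xi_3,\\
\xi_1=0=\beta\xi_2-\alpha\xi_3,\qquad\xi_1=0=(\alpha+\beta)\xi_2+\alpha\xi_4 .
\end{gather*}
Since $\alpha,\beta,\alpha+\beta\neq0$, each contains only the three listed points among the eleven points of the piece.
\end{proof}

\subsection{Universality and its consequences}

\begin{theorem}\label{thm:main}
From a finite system of polynomial equations over $\Z$, one can construct in polynomial time $t$, $L$ and $\Sigma$ such that the three conditions of Theorem \ref{thm:A} are equivalent for every infinite field $k$.
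\end{theorem}
\begin{proof}
Apply Theorem \ref{thm:config} to the configuration of Lemma \ref{lem:staudt}, and put $L=L(I)$ and $\Sigma=\Sigma(I)$. These have size $O(rs)$, and $L$ is a lattice by Proposition \ref{prop:loops}.
\end{proof}

\begin{corollary}\label{cor:main}
The four assertions of Corollary \ref{cor:B} hold.
\end{corollary}
\begin{proof}
For (1), let $N$ be the product of the primes in $\Pi$, and apply Theorem \ref{thm:main} to the equations $N=0$ and $Nx=1$. For (2), apply it to $f(x)=0$.

For (3), recall that an instance of 3-SAT is expressed over every field by the equations $x^2=x$ for its variables and one equation of degree three for each clause.

For (4), Theorem \ref{thm:main} reduces solvability of polynomial systems to $\Real(k)$, and Proposition \ref{prop:upper} gives the reduction in the other direction. Over an algebraically closed field, solvability is decidable by elimination theory.
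\end{proof}

By Proposition \ref{prop:loops}, additional self-extensions of a simple module can replace all the linear relations used above. We do not know whether this is a general phenomenon.

\begin{question}\label{q}
Let $k$ and $k'$ be infinite fields, and let $L$ be a finite lattice isomorphic to $\tors\Lambda$ for a $k$-algebra $\Lambda$. Is $L$ isomorphic to $\tors\Lambda'$ for some $k'$-algebra $\Lambda'$, if the quiver of $\Lambda'$ may have more loops?
\end{question}

\end{document}
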